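\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\w}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\qed\medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Properness of the Boundary Map for Static Vacuum Einstein Metrics}
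\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Anderson's properness theorem for the static vacuum Einstein equations
on bounded domains, with or without horizons.
\end{abstract}

\maketitle

\section{Introduction}

A boundary value problem for the Einstein equations raises two questions. The local one is whether
the data are elliptic, so that the map from solutions to data is Fredholm. The global one is whether
the data control the solution, so that this map is proper. For static Ricci-flat metrics on bounded
domains, Anderson \cite{A} answered the second question when the boundary has positive Gauss and
mean curvature. This paper gives a simpler proof of his theorem.

Let $M$ be a compact, connected, oriented $3$-manifold with boundary. A static vacuum solution on $M$
is a metric $g$ and a function $u$, positive in the interior, such that
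\be\label{static}
uRic_g = D^2u, \qquad \Delta u = 0.
\ee
Equivalently, $g_N = u^2d\theta^2 + g$ is Ricci-flat, where $\theta\in\bR/2\pi\bZ$. The boundary of
$M$ consists of one component $\Si$ on which $u>0$, together with the horizon $\cH=\{u=0\}$, which
may have any number of components. Collapsing the $\theta$-circles over $\cH$ gives a $4$-manifold $N$
with $\partial N=\Si\times S^1$, on which $g_N$ is required to be regular. In particular $\cH$ is
totally geodesic and $|\nabla u|=1$ on $\cH$. As in \cite{A}, one speaks of the \emph{strict static
case} if $\cH=\emptyset$ and of the \emph{black hole case} otherwise.

Fix $m\ge2$ and $\alpha\in(0,1)$. Let $\cE$ be the space of $C^{m,\alpha}$ solutions on $M$, modulo
$C^{m+1,\alpha}$ diffeomorphisms fixing $\Si$ pointwise. The Bartnik data \cite{Ba} of a solution are
the induced metric $\g$ and the mean curvature $H$ of $\Si$. They do not control $u$, so Anderson
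discards the scale of $H$ and records a norm of $\nu=\log u$ in its place:
$$\Pi(g,u) = (\g,[H],\mu), \qquad \mu=\int_\Si(|d\nu|^4+\nu^2)\,dv_\g .$$
Here $d\nu$ is taken along $\Si$, and $[H]$ is the class of $H$ modulo positive constant factors.
Write $Met_+$ for the $C^{m,\alpha}$ metrics on $\Si$ with Gauss curvature $K>0$, and $\cC_+$ for the
classes of positive $C^{m-1,\alpha}$ functions. Let $\cE_+\subset\cE$ be the open set where $K>0$ and
$H>0$.

\begin{theorem}[Anderson {\cite[Theorem 1.1]{A}}]\label{main}
In both the strict static and the black hole case,
$$\Pi:\cE_+\to Met_+\times\cC_+\times\bR$$
is a smooth, proper Fredholm map of index $0$ between Banach manifolds.
\end{theorem}

The content of the theorem is properness. The manifold structure and the Fredholm property come from
the earlier local theory \cite{An2}, \cite{AK}, which we quote just as \cite{A} does.

A map as in Theorem \ref{main} has a mod $2$ degree \cite{Sm}. The following consequence is proved in
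\cite{A} in the strict static case, and is conjectured there for $N=S^2\times D^2$.

\begin{corollary}\label{deg}
In both cases, $\deg_{\bZ_2}\Pi=0$.
\end{corollary}

The proof of properness in \cite{A}, the only one known to us, divides into cases according to the
size of $H$ and the position of the horizon. It bounds $H$ by the Shi--Tam theorem \cite{ST}, which
rests on the positive mass theorem. It bounds the curvature using convergence theory for manifolds
with boundary \cite{AT} and unique continuation for Einstein metrics \cite{AH}. It bounds the diameter
using the structure theory of static ends \cite{An1} and a theorem of Galloway \cite{Ga} on minimal
surfaces. None of these results is needed here. We use four observations instead.

\begin{enumerate}
\item The constraint equations bound $H$ from below. They also bound the normal derivative of $u$ in
$L^2(\Si)$ in terms of $H$. One more integration by parts bounds $H$ from above.
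\item This $L^2$ norm is scale invariant, so $\nabla u$ vanishes on the boundary of any blow-up. A
maximum principle for $|\nabla u|$ carries this into the interior. The limit manifold never has to be
constructed or identified.
\item One Riccati equation, in the metric $u^{-2}g$, gives a collar of $\Si$ and bounds the area of
$\cH$ and the volume of $N$. The diameter bound follows from the volume bound.
\item A bubble at the horizon inherits the reflection $\theta\mapsto-\theta$. It is therefore flat,
because two great spheres in $S^3$ always meet.
\end{enumerate}

Apart from linear elliptic theory, comparison geometry and the interior Cheeger--Gromov theorem, the
proof of properness uses one outside result. This is the theorem of Bando, Kasue and Nakajima \cite{BKN}
on asymptotically locally Euclidean (ALE) spaces, and it is needed only when $\cH\neq\emptyset$.

Several ingredients are borrowed. The use of the constraint equations in a boundary blow-up, and of an
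$L^2$ curvature bound at the horizon, comes from \cite{A}; see also \cite{AK}. The Riccati equation
and its volume inequality are Brendle's \cite{Br}, cf.~\cite{BF}, and the touching argument in Lemma
\ref{optical} is Frankel's \cite{Fr}. Lemma \ref{reilly} is a form of the Reilly inequality of Li and
Xia \cite{LX}. The idea of summing such an inequality over the components of an isometric embedding
appears in Miao--Wang \cite{MW}. Harmonic coordinates at the boundary are used as in \cite{AT}, and
Lemma \ref{diam} is the Calabi--Yau volume argument \cite{Y}. We prove what we need of each.

Section 2 collects identities and local estimates. Theorem \ref{main} is proved in Section 3, and
Corollary \ref{deg} in Section 4.

\section{Preliminary Results}

We first state the local theory, in the form in which \cite[Section 2]{A} quotes it from \cite{An2},
\cite{AK}: \emph{if $\cE$ is non-empty, it is a smooth Banach manifold, and
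$$\Pi_B:\cE\to Met^{m,\alpha}(\Si)\times C^{m-1,\alpha}(\Si),\qquad \Pi_B(g,u)=(\g,H),$$
is a smooth Fredholm map of index $0$.} (The two original papers are written for $m\ge3$, and treat
general Einstein metrics and exterior static metrics respectively.) The proof of properness does not
use this statement, and is given for every $m\ge2$.

Let $n$ be the outward unit normal of $\Si$, and put
$$A=\nabla n,\qquad H=\tr A,\qquad f=u|_\Si,\qquad \f=n(u).$$
Solutions are smooth in harmonic coordinates in the interior of $N$. By \eqref{static}, $g$ is
scalar-flat, so $\dv Ric=0$. The full curvature tensors of $g$ and $g_N$ are bounded by a multiple of
$|Ric|=|Ric_g|$. We use the two conformal metrics $\hat g=u^{-2}g$ and $\w g=u^2g$. In terms of the
second, \eqref{static} reads
\be\label{conf}
Ric_{\w g}=2\,d\nu\otimes d\nu,\qquad \Delta_{\w g}\nu=0 .
\ee

If a function $v$ has boundary value $\eta$ and normal derivative $\zeta$, then along $T\Si$
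\be\label{hess}
D^2v=D_\g^2\eta+\zeta A,\qquad D^2v(n,\cdot)=d\zeta-A(\nabla\eta,\cdot).
\ee
Taking $v=u$ turns the Gauss and Codazzi equations into the constraints
\begin{align}
\Delta_\g f+H\f&=\tfrac12f\,(|A|^2-H^2+2K),\label{gauss}\\
d\f&=\dv_\g(fA)-f\,dH.\label{codazzi}
\end{align}
In the interior one has the classical identity
$$\tfrac12\dv\big(u^{-1}\nabla|\nabla u|^2\big)=\dv\big(Ric(\nabla u)\big)=u|Ric|^2 .$$
On $\cH$ the outward unit normal is $-\nabla u$, and $-Ric(\nabla u,\nabla u)$ is the Gauss curvature
of $\cH$. So the maximum principle and the divergence theorem give
\begin{align}
\sup_M|\nabla u|&\le\max\big(1,\ \sup_\Si|\nabla u|\big),\label{max}\\
\int_Mu|Ric|^2&=\int_\Si Ric(\nabla u,n)+2\pi\chi(\cH).\label{energy}
\end{align}

The metric $\hat g$ is complete on $M\setminus\cH$, since $u$ is Lipschitz. From now on $t$ denotes
the $\hat g$-distance to $\Si$, and normal geodesics are those of $\hat g$.

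\begin{lemma}\label{optical}
Suppose $H>0$. Then
$$\int_Mu\le2\int_\Si\frac fH,\qquad 0\le\int_\Si\f=\area(\cH)\le\area(\Si),$$
and the normal exponential map of $\hat g$ is an embedding up to the first focal time.
\end{lemma}

\pf The parallel surfaces $\Si_t$ move inward with $g$-speed $u$. Compute their geometry in $g$, with
$n$ pointing back toward $\Si$. Then $\partial_tu=-u\,n(u)$, and by \eqref{static}
$$\partial_tH=\Delta_{\Si_t}u+u\big(|A|^2+Ric(n,n)\big)=u|A|^2-H\,n(u).$$
Hence
$$\partial_t(H/u)=|A|^2\ge H^2/2,\qquad \partial_t\,dv_{\Si_t}=-uH\,dv_{\Si_t}.$$
Up to the first focal point of a normal geodesic we therefore have $H>0$, $dv_{\Si_t}\le dv_\g$ and
$\partial_t(u/H)\le-u^2/2$. The last inequality shows that $\int u^2dt$ is at most the initial value of
$2u/H$. The minimizing normal geodesics cover $M\setminus\cH$, and $dv_g=u\,dt\,dv_{\Si_t}$. This gives
the bound on $\int_Mu$, and also
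$$\int_{\{t\le T\}}u^{-1}\le T\area(\Si).$$
Near $\cH$, with $s=\dist_g(\cdot,\cH)$, one has $u=s+O(s^2)$ and so $t\le\log(1/s)+O(1)$. The left
side is thus at least $(T-O(1))\area(\cH)$. Letting $T\to\infty$ gives $\area(\cH)\le\area(\Si)$. The
formula for $\int_\Si\f$ is the divergence theorem for $\nabla u$.

If injectivity failed before the first focal time, then at the first time of failure two sheets of
$\Si_t$ would touch from opposite sides. Their mean curvatures at that point would have non-positive
sum, whereas both are positive. \done

The same touching argument, applied in the universal cover to a shortest geodesic between distinct
lifts of $\Si$, gives $\pi_1(M,\Si)=0$. So the topological hypothesis of \cite{An2} holds automatically
on $\cE_+$.

\begin{lemma}\label{reilly}
Suppose $H>0$. For a smooth function $\eta$ on $\Si$, put
$P\eta=f\Delta_\g\eta+2\langle df,d\eta\rangle$. Then
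$$\int_\Si f^2(fA-\f\g)(\nabla\eta,\nabla\eta)\le\int_\Si\frac fH\,(P\eta)^2 .$$
\end{lemma}

\pf Let $h$ be harmonic on $M$, with $h=f\eta$ on $\Si$ and $h=0$ on $\cH$. The tensor $B=D^2h-hRic$ is
trace-free and divergence-free. The field $Y=u\nabla h-h\nabla u$ vanishes on $\cH$, and the symmetric
part of $\nabla Y$ is $uB$. Hence
$$\int_\Si B(Y,n)=\int_Mu|B|^2\ge0 .$$
Near $\Si$ write $h=uv$ and $\zeta=n(v)$. Then $Y=u^2\nabla v$ and $B=uD^2v+du\otimes dv+dv\otimes du$.
By \eqref{hess} and $\tr B=0$,
$$B(n,n)=-P\eta-fH\zeta,\qquad
B(n,\nabla\eta)=\langle d(f\zeta),d\eta\rangle-(fA-\f\g)(\nabla\eta,\nabla\eta).$$
Since $\dv_\g(f^2\nabla\eta)=fP\eta$, integration by parts gives
$$0\le\int_\Si f^2\big[-2\zeta P\eta-fH\zeta^2-(fA-\f\g)(\nabla\eta,\nabla\eta)\big].$$
The first two terms in the bracket sum to at most $(P\eta)^2/(fH)$. \done

Next come two local estimates. They are insensitive to the normalization of $u$ at the horizon, so in
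applying them we may rescale $g$ and $u$ independently.

\begin{lemma}\label{interior}
If $B_p(1)$ misses $\Si\cup\cH$ and $|\nabla\nu|\le\e\le1$ on it, then $|Ric|(p)\le C\e$.
\end{lemma}

\pf Normalize $\nu(p)=0$. By \eqref{conf}, the three-dimensional metric $\w g$ has bounded sectional
curvature. Its pullback by $\exp_p$ therefore has harmonic coordinates on a ball of definite size, with
$C^{1,\alpha}$ bounds \cite{JK}. The Schauder estimate for the harmonic function $\nu$ gives
$|\w D^2\nu|(p)\le C\e$. Finally $Ric_g=\w D^2\nu+O(|d\nu|^2)$. \done

In $\w g$-harmonic coordinates $z$, the equations \eqref{conf} and the boundary conditions become
\be\label{system}
\begin{gathered}
\w g^{kl}\partial_k\partial_l\w g_{ij}=q_{ij},\qquad \w g^{kl}\partial_k\partial_l\nu=0,\\
e^{-2\nu}\w g|_{T\Si}=\g,\qquad e^{\nu}\big(\w H-2\w n(\nu)\big)=H,\qquad
\Delta_{\w g}z^k=0\quad\text{on }\Si,
\end{gathered}
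\ee
where $q_{ij}$ is quadratic in $(\partial\w g,\partial\nu)$.

This boundary value problem is elliptic, cf.~\cite[Proposition 3.1]{AK}. To check this, freeze the
coefficients and change variables linearly so that $\w g=\delta$, $\nu=0$ and $M=\{z^3\ge0\}$. Let
$(h,v)$ be a solution of the linearization proportional to $e^{i\xi_az^a-|\xi|z^3}$, where $a,b$ range
over $1,2$ and $\xi\neq0$. The first boundary condition gives $h_{ab}=2v\delta_{ab}$. The second,
$\frac12\partial_3h_{aa}-\partial_ah_{a3}=2\partial_3v$, then gives $\xi_ah_{a3}=0$. The third,
$\partial_jh_{jk}=\frac12\partial_k\tr h$, gives $h_{33}=4v$ and $|\xi|h_{a3}=-2i\xi_av$. Hence $v=0$
and $h=0$. So the Schauder estimates of \cite{ADN} apply to the linearizations of \eqref{system}.

\begin{lemma}\label{chart}
The following holds for all sufficiently small $\e$. Let $x=(x^1,x^2)$ be smooth coordinates on a disc
$U=\{|x|<4\}\subset\Si$, over which the normal exponential map is an embedding for $t\le4$. Suppose
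$|u-1|+|\nabla u|+|Ric|\le\e$ on this cylinder, and
$$\sup_U|A|+\|\g-\delta\|_{C^{m,\alpha}(U)}+\|H\|_{C^{m-1,\alpha}(U)}\le\e .$$
Then $x$ extends to $\w g$-harmonic coordinates on a unit half-ball, in which $V=(\w g-\delta,\nu)$
satisfies $\|V\|_{C^{m,\alpha}}\le C\e$. Here $C=C(m,\alpha)$.
\end{lemma}

\pf We first construct a chart with $C^1$ control, working in $\hat g$. The curvature of $\hat g$ and
its second fundamental form at $U$ are $O(\e)$. Orthonormalize $(\partial_1,\partial_2,\partial_t)$
along $U$, and extend by parallel transport along the normal geodesics. This frame has covariant
derivative $O(\e)$. By the Jacobi equation it stays $O(\e)$-close to the coordinate frame of $(x,t)$.

For $a=1,2$, consider the unit speed geodesics entering from $U$ whose initial velocity has tangential
part $\frac12\hat\nabla x^a$. In our frame, their velocities and Jacobi fields are $O(\e)$-close to the
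Euclidean ones. They therefore foliate the half-ball of radius $3$, and define there a $C^2$ solution of
$|d\rho^a|_{\hat g}=1$ with $\rho^a=x^a/2$ on $U$. On $U$ the Hessian of $\rho^a$ is $O(\e)$, by
\eqref{hess} and because it annihilates the transversal vector $\hat\nabla\rho^a$. It remains $O(\e)$
along the geodesics by the Riccati equation. The same holds for the Hessian of $t$. Thus
$$y=(2\rho^1-\sqrt3\,t,\ 2\rho^2-\sqrt3\,t,\ t)$$
is a chart extending $x$ in which $\hat g$, and so also $\w g=u^4\hat g$, is $O(\e)$-close to $\delta$
in $C^1$.

Fix a smooth domain lying between the $y$-half-balls of radii $2$ and $5/2$. Solve $\Delta_{\w g}z=0$
there, with $z=y$ on its boundary. Since $\Delta_{\w g}y=O(\e)$, the $W^{2,p}$ estimate with $p>3$ gives
$\|z-y\|_{C^1}\le C\e$. So $z$ is a harmonic chart in which $\|V\|_{C^0}\le C\e$. By linear regularity,
$z$ is $C^{m+1,\alpha}$ up to $\Si$ in the original atlas. Hence $V$ is of class $C^{m,\alpha}$ on the
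closed half-ball of radius $3/2$.

Write \eqref{system} as its linearization at $V=0$ plus a remainder. The remainder has the form
$O(V)\partial^2V+O(1)\partial V\partial V$ in the interior, $O(V^2)$ in the first boundary condition,
and $O(V)\partial V$ in the others. By interpolation, the $C^{m-2,\alpha}$, $C^{m,\alpha}$ and
$C^{m-1,\alpha}$ norms of these terms, respectively, are at most $C\|V\|_{C^0}\|V\|_{C^{m,\alpha}}$. The
Schauder estimate on any ball or half-ball $B$ therefore gives, in scale invariant norms,
$$\|V\|_{C^{m,\alpha}(\frac12B)}\le C\e\|V\|_{C^{m,\alpha}(B)}+C\e .$$
Pass to the usual norm weighted by the distance to $\{|z|=3/2\}$, as in \cite[Chapter 6]{GT}. This norm
is finite, so for small $\e$ the first term on the right is absorbed. \done

Finally, we recall \cite[Theorem 1.5]{BKN}. \emph{Let $Z$ be a complete Ricci-flat $4$-manifold with
$\int|Rm|^2<\infty$ and $\vol B_p(r)\ge cr^4$ for all $r$, where $c>0$. Then $Z$ is ALE. In particular
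its blow-downs converge to a flat cone $\bR^4/\Gamma$, in $C^1$ away from the vertex, where
$\Gamma\subset O(4)$ is finite and acts freely on $S^3$.}

\begin{lemma}\label{mirror}
Let $Z$ be as above and oriented. Suppose it has an orientation-reversing isometric involution $\sigma$
and a $1$-Lipschitz function $s$ with
\be\label{sides}
s\circ\sigma=-s,\qquad 2|s(x)|=\dist(x,\sigma x).
\ee
Then $Z$ is flat.
\end{lemma}

\pf By Arzel\`a--Ascoli, $\sigma$ and the rescalings of $s$ pass to the cone with the same properties,
and $\sigma$ fixes the vertex. Since $\sigma$ reverses orientation, it is not the identity on the link
$S^3/\Gamma$. So $s$ takes both signs on the link, and its zero set there is the fixed set of $\sigma$.
This set is a disjoint union of closed totally geodesic submanifolds.

Lift $s$ to $S^3$. Its zero set separates $S^3$, so one component is a great $2$-sphere. There is only
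one such component, because any two great $2$-spheres meet. Components of lower dimension do not
separate, so $s\ge0$ on one hemisphere and $s\le0$ on the other. The group $\Gamma$ preserves $s$. It
therefore preserves each hemisphere and fixes its center. Thus $\Gamma$ is trivial, and $Z$ is flat by
the equality case of the Bishop--Gromov inequality. \done

\section{Properness of $\Pi$}

\noindent{\bf Proof of Theorem \ref{main}.}
The projection $H\mapsto[H]$ is a submersion with one-dimensional fibers, and $\mu$ is a smooth
function. So the local theory shows that $\Pi$ is smooth and Fredholm, of index $0+1-1=0$.

For properness, let $(g_i,u_i)\in\cE_+$ be a sequence whose images converge in
$Met_+\times\cC_+\times\bR$. We must find a subsequence converging in $\cE_+$. Write $H_i=\lambda_ih_i$,
where $\lambda_i>0$ and $h_i$ converges in $C^{m-1,\alpha}$ to a positive function. We pass to
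subsequences freely and usually omit the index $i$. The letters $c,C$ denote positive constants
independent of $i$.

The bound on $\mu$ bounds $\nu$ in $W^{1,4}(\Si)\subset C^{1/2}(\Si)$. With the maximum principle for
$u$, this gives a constant $c_0>0$ such that
\be\label{f}
f\ge c_0,\qquad \|df\|_{L^4}+\|f\|_{C^{1/2}}\le C,\qquad \sup_Mu\le C .
\ee
In particular we may assume that $f_i$ converges uniformly.

\begin{proposition}\label{scale}
One has $c\le\lambda\le C$ and $\|\f\|_{L^2(\Si)}\le C$.
\end{proposition}

\pf All norms are in $L^2(\Si)$. The mean value $\bar\f$ lies in $[0,1]$ by Lemma \ref{optical}. Solve
$\Delta_\g\psi=\f-\bar\f$. Since $K\ge c$, Bochner's formula gives
$\|D^2\psi\|+\|d\psi\|\le C\|\f-\bar\f\|$. Pairing \eqref{codazzi} with $d\psi$,
$$\|\f-\bar\f\|^2=\int_\Si f\langle A,D^2\psi\rangle+f\langle dH,d\psi\rangle
\le C(\|A\|+\lambda)\|\f-\bar\f\| .$$
As $H^2\le2|A|^2$, we have $\lambda\le C\|A\|$, and hence $\|\f\|\le C(1+\|A\|)$. Now integrate
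\eqref{gauss}:
$$c(1+\|A\|)^2\le\int_\Si f(|A|^2+2K)=\int_\Si(fH^2+2H\f)\le C\lambda^2+C\lambda(1+\|A\|).$$
It follows that
\be\label{L2}
1+\|A\|+\|\f\|\le C\lambda ,
\ee
and in particular $\lambda\ge c$.

For the upper bound, note that any continuous metric on $\Si$ is a uniform limit of finite sums
$\sum d\eta_k\otimes d\eta_k$ with $\eta_k$ smooth. Indeed, a partition of unity approximates it by a
sum of terms $a^2dx\otimes dx$, with $a$ and $x$ smooth functions. Each term is in turn approximated
using Nash's pair of functions $j^{-1}a\cos jx$, $j^{-1}a\sin jx$, with $j$ large.

Apply this to $\lim f_i^{-2}\g_i$. Given $\e>0$, we obtain $\eta_k$, independent of $i$, such that
$|f^2\sum d\eta_k\otimes d\eta_k-\g|\le\e$ for large $i$. By \eqref{f}, $\sum\|P\eta_k\|^2\le C_\e$.
Summing Lemma \ref{reilly} over $k$ and using \eqref{L2} gives
$$\int_\Si(fH-2\f)\le C\e\lambda+C_\e/\lambda .$$
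The left side is at least $c\lambda-2\area(\Si)$. Fixing $\e$ small, we get $\lambda\le C$. The bound on
$\|\f\|$ now follows from \eqref{L2}. \done

We may therefore assume that $H_i$ converges in $C^{m-1,\alpha}$ to a positive function.

\begin{proposition}\label{boundary}
The quantity
$$Q=\max\Big(1,\ \sup_M|\nabla u|,\ \sup_\Si|A|,\ \sup_{\{u\ge c_0/2\}}|Ric|^{1/2}\Big)$$
is bounded. Moreover, $\Si$ has a collar of uniform width covered by charts with uniform $C^{m,\alpha}$
bounds.
\end{proposition}

\pf Since $|d\nu|_{\hat g}=|\nabla u|\le Q$, we have $u\ge c_0/2$ for $t\le1/(2Q)$. In this region the
curvature of $\hat g$ is $O(Q^2)$, and its second fundamental form at $\Si$ is $O(Q)$. So there are no
focal points for $t\le c/Q$, and by Lemma \ref{optical} this is an embedded collar.

Replace $g$ by $g'=(LQ)^2g$, where $L$ is a large fixed constant. Lemma \ref{chart} then applies about
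every $p\in\Si$, to the pair $(g',u/u(p))$. For $x$ we take a chart from a fixed finite atlas of $\Si$,
composed with an affine map. Thus the second assertion follows from the first.

Suppose $Q\to\infty$, and measure everything in $g'$, leaving $u$ unchanged. Choose $p_i\in\Si$
maximizing $|\nabla u|+|A|$ on $\Si$. In the coordinates $x$ about $p_i$, the boundary metrics converge
locally in $C^2$ to the flat $\bR^2$, and $H\to0$ in $C^1$. By Lemma \ref{chart}, a subsequence of
$(f,\f,A)$ converges in $C^2\times C^1\times C^1$ on compact subsets of $\bR^2$.

The limit of $f$ is a positive constant, by the H\"older bound in \eqref{f}. So \eqref{gauss} gives
$A=0$ in the limit, and then \eqref{codazzi} shows that the limit of $\f$ is constant. But
$\int_\Si\f^2dv_\g$ is unchanged by rescaling $g$, and is bounded by Proposition \ref{scale}. A constant
in $L^2(\bR^2)$ is zero. Hence $\sup_\Si(|\nabla u|+|A|)\to0$. By \eqref{max}, in which the constant $1$
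has become $1/(LQ)$, we conclude that
$$\sup_M|\nabla u|\to0 .$$

Within distance $1/2$ of $\Si$, interpolation with the $C^{2,\alpha}$ bound of Lemma \ref{chart} gives
$Ric=u^{-1}D^2u\to0$ uniformly. About any other point of $\{u\ge c_0/2\}$, the ball of radius $1/4$
misses $\Si\cup\cH$ for large $i$, and $|\nabla\nu|\to0$ on it. So Lemma \ref{interior} gives $Ric\to0$
uniformly at these points too. In the original metric, every entry in the definition of $Q$ is
therefore $o(Q)$, which is absurd. \done

Fix $r>0$, independent of $i$, so that the $2r$-neighborhood of $\Si$ lies in this collar.

\begin{lemma}\label{diam}
Let $p\in N$ and $d=\dist(p,\partial N)\ge2r$. Then $d\le C$, and $\vol B_p(\rho)\ge c\rho^4$ for
$\rho\le d$.
\end{lemma}

\pf By Lemma \ref{optical} and Proposition \ref{scale}, $\vol N=2\pi\int_Mu\le C$. Take the point at
distance $r$ from $\partial N$ on a shortest segment from $p$ to $\partial N$. The $r$-ball about it has
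volume at least $c$, and lies in $B_p(d)\setminus B_p(d-2r)$. The Bishop--Gromov inequality holds in
$B_p(d)$, since this ball misses $\partial N$. Thus
$$c\le\big(1-(1-2r/d)^4\big)\vol B_p(d)\le\frac{8r}d\vol N .$$
This bounds $d$. Also $\vol B_p(\rho)\ge(\rho/d)^4\vol B_p(d)\ge c\rho^4$. \done

\begin{proposition}\label{horizon}
The curvature of $g_N$ is uniformly bounded.
\end{proposition}

\pf If $\cH=\emptyset$, then $u\ge c_0$ and this is part of Proposition \ref{boundary}. In general, that
proposition and \eqref{energy} give $\int_N|Rm|^2\le C$. Suppose $\max|Rm|\to\infty$, and let $p_i$ be a
maximum point. It lies outside the collar, and by rotation we may take $\theta(p_i)=0$. Rescale so that
$|Rm|(p_i)=1$. Lemma \ref{diam} and the curvature bound give a lower bound for the injectivity radius at
$p_i$ \cite{CGT}. So a subsequence converges smoothly to a complete, oriented, non-flat Ricci-flat
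manifold $Z$, with Euclidean volume growth and $\int_Z|Rm|^2<\infty$.

The isometry $\sigma:\theta\mapsto-\theta$ of $N$ reverses orientation and fixes $p_i$. It exchanges the
two sides $\{0<\theta<\pi\}$ and $\{-\pi<\theta<0\}$ of its fixed set. Put
$s(x)=\pm\frac12\dist(x,\sigma x)$, with opposite signs on the two sides. Then $s$ is $1$-Lipschitz and
satisfies \eqref{sides}. Both $\sigma$ and the rescalings of $s$ pass to $Z$, contradicting Lemma
\ref{mirror}. \done

It remains to extract a limit. To avoid losing any of the H\"older exponent, we choose a single gauge
near $\Si$. Since $K>0$, we may identify $\Si$ with the unit sphere in $\bR^3$. On a collar
$\{t\le\tau\}$ of small fixed width, let $X$ be the $\w g$-harmonic map to $\bR^3$ which is the identity
on $\Si$ and vanishes on $\{t=\tau\}$. In the charts of Proposition \ref{boundary}, $X$ is bounded in
$C^{m+1,\alpha}$ on $\{t\le\tau/2\}$.

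The function $1-|X|^2$ is superharmonic, and $|\Delta_{\w g}t|\le C$. Comparison with
$(e^{kt}-1)/(e^{k\tau}-1)$, for $k$ large, gives $\partial_t|X|^2\le-c$ on $\Si$. So $dX$ is uniformly
invertible along $\Si$, and $X$ maps a neighborhood of $\Si$ diffeomorphically onto a fixed shell
$S=\{1-c\le|z|\le1\}$.

The pairs $V_i=(X_i)_*(\w g_i,\nu_i)$ solve \eqref{system} and are bounded in $C^{m,\alpha}(S)$. A
subsequence converges in $C^m(S)$, and smoothly in the interior. By the fundamental theorem of calculus,
$V_i-V_j$ solves a linear boundary value problem. Its coefficients are bounded in the H\"older norms
required for the Schauder estimate, and its principal part tends to that of the linearization of
\eqref{system} at the limit. Hence, on a thinner shell containing $\Si$,
$$\|V_i-V_j\|_{C^{m,\alpha}}\le C\big(\|V_i-V_j\|_{C^0(S)}+\|\g_i-\g_j\|_{C^{m,\alpha}}
+\|H_i-H_j\|_{C^{m-1,\alpha}}\big)\to0 .$$

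Away from $\partial N$, Lemma \ref{diam} and Proposition \ref{horizon} bound the injectivity radius of
$N$ from below, and the Einstein equation bounds all derivatives of the curvature. The same bounds hold
for the totally geodesic fixed set of $\sigma$, which is the double of $M$ along $\cH$. On this double
the odd extension of $u$ is bounded and satisfies $D^2u=uRic$, so all its derivatives are bounded. Since
$|\nabla u|=1$ on $\cH$, the horizon has normal coordinates of uniform size. Finally, the diameter of
$M$ is bounded by Lemma \ref{diam}.

Now apply the gluing construction of the Cheeger--Gromov theorem \cite{Pe}. Use the chart $X_i$ near
$\Si$, normal coordinates near $\cH$, and harmonic coordinates elsewhere. All the gluing takes place
where the convergence is smooth. We obtain a manifold $M_\infty$ and $C^{m+1,\alpha}$ diffeomorphisms
$\psi_i:M_\infty\to M$, equal to $X_i^{-1}$ near $\Si$, such that $\psi_i^*(g_i,u_i)$ converges in
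$C^{m,\alpha}$, and smoothly away from $\Si$. The limit solves \eqref{static} and is regular at $\cH$.
Its potential is positive off $\cH$ by the strong maximum principle, and its boundary has $K>0$ and
$H>0$.

Pullback by the fixed map $\psi_1^{-1}$ preserves $C^{m,\alpha}$ convergence, and $\psi_i\circ\psi_1^{-1}$
is the identity on $\Si$. So the subsequence converges in $\cE_+$. This proves Theorem \ref{main}. \done

\section{Degree Computation}

A value that is not attained forces the degree to vanish. This is used in \cite[Remark 4.6]{A} in the
strict static case, with $\mu=0$. Negative values of $\mu$ serve the same purpose for every topology.

\medskip
\noindent{\bf Proof of Corollary \ref{deg}.}
By Theorem \ref{main}, the mod $2$ degree is defined and is constant on each component of the target.
Each component contains a line $\{(\g,[H])\}\times\bR$, and so a point with last coordinate $-1$. Since
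$\mu\ge0$, this point has no preimage. \done

\end{document}
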